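\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs,array}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\definecolor{middle}{RGB}{158,42,43}
\definecolor{side}{RGB}{46,88,128}

\begin{document}
\title{Polynomial Chromatic Bounds\protect\\ for Non-Crossing Ordered Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial Chromatic Bounds for Non-Crossing Ordered Forests}
\authorrunning{}
\institute{}

\maketitle

\begin{abstract}
An ordered graph is a graph whose vertices are linearly ordered. Axenovich,
Rollin, and Ueckerdt determined the non-crossing ordered graphs whose absence
bounds the chromatic number. For such a graph on $k$ vertices, they placed the
best bound between $k-1$ and $2^k$. We prove that the bound is always
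polynomial in $k$. We also prove that it need not be linear: some non-crossing
matchings require $\Omega(k^{\log_2 3})$ colors. The upper bound comes from
covering edges by queues on nested interval partitions and coloring all of
these queues at once.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
An \emph{ordered graph} is a finite graph with a linear order on its vertices.
A \emph{copy} of an ordered graph $H$ in an ordered graph $G$ is a subgraph,
not necessarily induced, that is isomorphic to $H$ by an order-preserving map.
If there is no such copy, $G$ is \emph{$H$-free}. Let $f(H)$ be the supremum of
the chromatic numbers of $H$-free ordered graphs.

How large can $f(H)$ be when it is finite? Without the order, the answer is
classical. Forbidding a graph with a cycle gives no bound~\cite{erdos}, and
forbidding a forest on $k$ vertices gives the bound $k-1$. Axenovich, Rollin,
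and Ueckerdt~\cite{aru} showed that both statements about forests, finiteness
and the value $k-1$, can fail in the ordered setting.

They also decided finiteness for every \emph{non-crossing} ordered graph, that
is, one with no edges $uv$ and $u'v'$ such that $u<u'<v<v'$. A \emph{bonnet}
has four or five vertices $u_1<u_2\le u_3<u_4\le u_5$ and the edges $u_1u_2$,
$u_1u_5$, $u_3u_4$, or is the mirror image of such a graph. By
\cite[Theorem~3]{aru}, a non-crossing graph $H$ on $k$ vertices has finite
$f(H)$ exactly when it is a forest without bonnets, and in that case
\[
 k-1\le f(H)\le 2^k.
\]
For connected $H$, they reduced the upper bound to $2k-3$. For disconnected
$H$, which includes all non-crossing matchings with at least two edges, they
left the exponential gap open.

Later work has mostly concerned finiteness. Bourneuf, Cocquet, Tang, and
Thomass\'e~\cite{bctt} proved that $f$ is finite for every ordered matching.
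Gishboliner, Kravtsov, and Li~\cite{gkl} characterized the ordered trees with
finite $f$. When crossings are allowed, $f$ can be superpolynomial even for
matchings~\cite{aru,li}. For a matching of pairwise nested edges, the problem
is to color graphs of bounded queue number, and $f$ is linear~\cite{dw,bp}.
Rohatgi~\cite{rohatgi} obtained an almost linear bound for a related quantity,
the ordered Ramsey number of a non-crossing matching versus a triangle.
Table~\ref{tab:bounds} compares the bounds on $f$.

\begin{table}[t]
\caption{Bounds on $f(H)$ for an ordered graph $H$ with $k$ vertices. The last
two rows are proved here.}
\label{tab:bounds}
\centering
\small
\setlength{\tabcolsep}{3.4pt}
\renewcommand{\arraystretch}{1.17}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.42\textwidth}>{\raggedright\arraybackslash}p{.25\textwidth}>{\raggedright\arraybackslash}p{.275\textwidth}@{}}
\toprule
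Forbidden graph & Bound & Reference \\
\midrule
All matchings & finite & Bourneuf et al.~\cite{bctt} \\
Some matchings with crossings & $2^{\Omega(\log^2k/\log\log k)}$ & Axenovich et al.~\cite{aru} \\
Some matchings with crossings & $2^{2^{\Omega(\sqrt{\log k})}}$ & Li~\cite{li} \\
Non-crossing trees without bonnets & $k-1$ to $2k-3$ & Axenovich et al.~\cite{aru} \\
Non-crossing forests without bonnets & $k-1$ to $2^k$ & Axenovich et al.~\cite{aru} \\
\midrule
\textbf{Non-crossing forests without bonnets} & $\boldsymbol{k^{O(1)}}$ & \textbf{Theorem~\ref{thm:upper}} \\
\textbf{Some non-crossing matchings} & $\boldsymbol{\Theta(k^{\log_23})}$ & \textbf{Theorem~\ref{thm:lower}} \\
\bottomrule
\end{tabular}
\end{table}

We show that the largest finite value of $f$ on non-crossing graphs grows
polynomially, with an exponent greater than one.

\begin{theorem}
\label{thm:upper}
Every non-crossing ordered forest $H$ on $k$ vertices without bonnets satisfies
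\[
 f(H)=O(k^{132}).
\]
\end{theorem}

\begin{theorem}
\label{thm:lower}
For every $h\ge0$, there is a non-crossing matching $M_h$ on $k=2^{h+2}-2$
vertices with
\[
 \tfrac23\cdot3^h\le f(M_h)\le\tfrac52\cdot3^h.
\]
In particular, $f(M_h)=\Theta(k^{\log_23})$.
\end{theorem}

Thus a non-crossing ordered graph either gives no bound on the chromatic number
or gives a polynomial one. The theorems do not determine the best exponent, and
we have not tried to optimize the number $132$.

The proof of Theorem~\ref{thm:upper} repeatedly splits an $H$-free graph into
parts that avoid smaller forests. The edges between the parts of one group fall
into layers, one for each step along a central path of the forbidden forest.
Each layer is a queue: after the parts are contracted, no two of its edges are
nested. A single split can create almost $k$ layers, so a separate coloring for
each of the $O(\log k)$ levels would give only a quasi-polynomial bound.
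However, if there are many layers, then most of them correspond to small pieces
of the forest. We arrange for such a layer to remain a queue through many later
splits. A weighting argument then colors all layers together, with a bounded
number of choices at each level.

Section~\ref{sec:strings} gives a recursive description of the forbidden
forests. Section~\ref{sec:queues} contains the weighting argument, and
Section~\ref{sec:split} describes one split. Section~\ref{sec:count} combines
them to prove Theorem~\ref{thm:upper}. Section~\ref{sec:lower}, which can be
read on its own, proves Theorem~\ref{thm:lower}.

\section{Strings and Non-Crossing Forests}
\label{sec:strings}
The \emph{span} of a copy is the interval from its first vertex to its last
vertex. An edge $uv$ with $u<v$ \emph{covers} a copy if the copy lies strictly
between $u$ and $v$. A set of vertices is $F$-free if the subgraph it induces
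is $F$-free.

For ordered graphs $F$ and $F'$, let $F\circ F'$ be obtained by placing $F$
before $F'$ and identifying the last vertex of $F$ with the first vertex of
$F'$. Let $[F]$ be obtained from $F$ by adding a new first vertex, a new last
vertex, and an edge between them. We define \emph{strings} and \emph{arches}
together.
\begin{itemize}
\item A single vertex $\bullet$ is a string, called the \emph{trivial} string.
\item If $F$ is a string, then $[F]$ is an arch.
\item An \emph{extension} of an arch is an arch. It is obtained by adding a new
last vertex adjacent to the first vertex, or a new first vertex adjacent to the
last vertex.
\item If $A_1,\ldots,A_r$ are arches and $r\ge1$, then
$A_1\circ\cdots\circ A_r$ is a string.
\end{itemize}
The first and last vertices of an arch are joined by its \emph{outer edge}. The
\emph{size} $|F|$ of a string is its number of edges. Figure~\ref{fig:string}
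shows an example. The next two lemmas restate, in this notation, the
decomposition and the reductions used in~\cite{aru}. We include their short
proofs.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=.8cm,y=.8cm,every node/.style={font=\small}]
\draw[side,thick] (0,0) to[bend left=55] (2,0);
\draw[side,thick] (9,0) to[bend left=55] (11,0);
\draw[middle,very thick] (2,0) to[bend left=42] (8,0);
\draw[middle,very thick] (2,0) to[bend left=55] (9,0);
\draw[thick] (3,0) to[bend left=45] (5,0);
\draw[thick] (5,0) to[bend left=45] (7,0);
\foreach \x in {0,...,11} \fill (\x,0) circle (1.7pt);
\node at (1,-.55) {$L$};
\node at (5,-.55) {$D'$};
\node at (10,-.55) {$R$};
\end{tikzpicture}
\caption{A string $L\circ A\circ R$ of size six. The arch $A$ is obtained from
$[D']$ by one extension. Here $L=R=[\bullet]$ and
$D'=[\bullet]\circ[\bullet]$.}
\label{fig:string}
\end{figure}

\begin{lemma}
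\label{lem:string}
Every non-crossing ordered forest $H$ on $k$ vertices without bonnets has a
copy in a string of size at most $k-1$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be the first and last vertices of $H$. We prove by induction
that the copy can contain the first and last vertices of the string, and that
the string can be an arch if $xy$ is an edge. For $k=1$ take $\bullet$, and for
$k=2$ take $[\bullet]$. Let $k\ge3$.

Suppose $xy$ is not an edge. Let $z$ be the last neighbor of $x$, or the second
vertex of $H$ if $x$ is isolated. Since $H$ is non-crossing, no edge covers
$z$. Apply induction to the intervals from $x$ to $z$ and from $z$ to $y$, and
join the two strings with $\circ$.

Suppose $xy$ is an edge. If $x$ and $y$ are leaves, take $[F]$, where $F$ is
the string for $H-\{x,y\}$. Otherwise, by symmetry, assume that $x$ has a
neighbor other than $y$, and let $z$ be the last such neighbor. Consider an
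edge $uv\ne xy$ with $u<v$ and $z<v$. The choice of $z$ excludes $u=x$. If
$x<u<z$, the edge crosses $xz$. If $u\ge z$, it forms a bonnet or a triangle
with $xz$ and $xy$. Hence no such edge exists. Take the arch for the interval
from $x$ to $z$, and extend it to the right once for each vertex after $z$.
In every case the size is at most $k-1$.
\qed
\end{proof}

\begin{lemma}
\label{lem:small}
Every string $F$ satisfies $f(F)\le3^{|F|}-1$.
\end{lemma}
\begin{proof}
We have $f(\bullet)=0$. In an $(F\circ F')$-free graph, the vertices at which
no copy of $F$ ends form an $F$-free set, and the others form an $F'$-free set.
Thus $f(F\circ F')\le f(F)+f(F')$.

Split an $[F]$-free graph, from left to right, into minimal intervals
containing $F$ and an $F$-free remainder. Each interval can be colored with
$f(F)+1$ colors, and no edge covers a whole interval. Alternating two palettes
gives $f([F])\le2f(F)+2$.

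Finally, let $A'$ extend the arch $A$, say to the right. In an $A'$-free graph,
each vertex is the left end of at most one outer edge of a copy of $A$. These
edges form a forest, and deleting them leaves an $A$-free graph. Thus
$f(A')\le2f(A)$. The lemma follows by induction.
\qed
\end{proof}

We will use this exponential bound only for strings of size at most $18$.

\section{Queues on Nested Partitions}
\label{sec:queues}
Let $\Pc$ be a partition of an ordered graph into intervals, called
\emph{blocks}. A set of edges is a \emph{queue on $\Pc$} if none of its edges
lies inside a block, and it has no edges $uv$ and $u'v'$ whose ends lie in four
different blocks and satisfy $u<u'<v'<v$. This is the notion of Heath and
Rosenberg~\cite{hr}, applied after contracting the blocks.

Now let $\Pc_{h-1},\ldots,\Pc_0$ be interval partitions, each refining or
equal to the preceding one. For $1\le\ell\le t\le h$, a
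\emph{$(t,\ell)$-queue} is a set of edges that is a queue on each of
$\Pc_{t-1},\ldots,\Pc_{t-\ell}$.

\begin{lemma}[Simultaneous coloring]
\label{lem:queues}
Suppose the edges of $G$ are covered by a family that consists of at most
$4^\ell$ $(t,\ell)$-queues for each pair $(t,\ell)$. Then
$\chi(G)\le2^{28h}$.
\end{lemma}
\begin{proof}
We may assume that the queues are disjoint. First we orient a queue $Z$ on a
partition. Let $B<B'$ be blocks joined by an edge of $Z$. If $B'$ is the last
block joined to $B$ by $Z$, draw an arc $B\to B'$. Otherwise draw an arc
$B'\to B$. In the second case, $B$ is the last block before $B'$ that is joined
to $B'$ by $Z$, since a later one would give two nested edges. Thus each block
is the tail of at most two arcs of $Z$.

We color in rounds $s=h-1,\ldots,0$. In round $s$, each block of $\Pc_s$
receives one of $2^{28}$ \emph{digits}. The color of a vertex is the sequence
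of digits of its blocks. A $(t,\ell)$-queue is \emph{open} in rounds
$t-1,\ldots,t-\ell$. One of its edges is \emph{alive} until its ends receive
different digits in a round in which the queue is open.

Each end of an edge in a $(t,\ell)$-queue starts with weight $8^{-\ell}$.
In every round $s$ in which the queue is open, we orient it on $\Pc_s$. The
weight of the end in the tail block is multiplied by $2^{11}$, and the weight
of the other end is divided by $2$. For $B\in\Pc_s$ and an open queue $Z$, let
$w(B,Z)$ be the largest weight of an end in $B$ of an alive edge of $Z$, or
zero if there is none. Put
\[
 \Phi(B)=\sum_{Z\text{ open in round }s}w(B,Z).
\]
We choose the digits so that $\Phi(B)\le4$ before the round and $\Phi(B)\le3$
after it.

The queues that open in round $s$ contribute at most
$\sum_{\ell\ge1}4^\ell8^{-\ell}=1$. The other open queues contribute at most
$3$, because $B$ is contained in a block from the previous round. This proves
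the first bound.

Give each arc of $Z$ leaving $B$ the cost $w(B,Z)$, as measured before the
round. The arcs leaving $B$ have total cost at most $8$. We use two greedy
passes, as in the majority coloring of Kreutzer et~al.~\cite{koszw}. From left
to right, give each block one of $2^{14}$ values, minimizing the cost of its
arcs to earlier blocks with the same value. From right to left, choose a second
value in the same way for the arcs to later blocks. The digit is the pair of
values. The arcs from $B$ to blocks with the same digit then have total cost at
most $8/2^{14}=2^{-11}$.

Consider an end in $B$ of an edge of $Z$ that is still alive after the round.
Either its weight was halved, or it belongs to an arc from $B$ to a block with
the same digit. Hence the new value of $\Phi(B)$ is at most
\[
 \tfrac12\cdot4+2^{11}\cdot2^{-11}=3.
\]

Suppose an edge of a $(t,\ell)$-queue is alive after round $t-\ell$. The
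weights of its two ends have product $(8^{-2}\cdot2^{10})^\ell\ge16$. But each
weight is at most $3$, a contradiction. Thus the coloring is proper.
\qed
\end{proof}

\section{Splitting a Graph}
\label{sec:split}
Fix a nontrivial string $D$ with $|D|\le n$ and a $D$-free ordered graph $G$.
Unless stated otherwise, all copies in this section are copies in $G$.

We follow a central path through $D$, much as in the heavy-path decomposition
of a tree~\cite{st}. Every nontrivial string can be written as
$L\circ A\circ R$, where $A$ is an arch and each of the strings $L,R$ has at
most half of the edges. Repeating this inside $A$ gives a \emph{spine}
$\bullet=D_0,D_1,\ldots,D_m=D$ with
\begin{equation}
 D_a=L_a\circ A_a\circ R_a,\qquad |L_a|,|R_a|\le n/2,
 \label{eq:spine}
\end{equation}
where $A_a$ is obtained from $[D_{a-1}]$ by zero or more extensions. Each $D_a$
contains $D_{a-1}$.

Call an edge of $G$ \emph{exceptional} if, for some $a$, it covers a copy of
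$D_{a-1}$ but is not the outer edge of a copy of $A_a$. For $1\le a\le m$,
\emph{layer $a$} consists of the nonexceptional edges that cover a copy of
$D_{a-1}$ but no copy of $D_a$. Since $G$ is $D_m$-free, every nonexceptional
edge that covers a vertex belongs to a layer.

A \emph{test} is a nontrivial string $F$ marked either left or right. Its size
is $|F|$. A \emph{witness} at $v$ for a left test is a copy of $F$ whose last
vertex is $v$. For a right test, $v$ must be the first vertex. We always regard
$L_a$ as a left test and $R_a$ as a right test. If one of these strings is
trivial, it is not a test, and we take $v$ itself as its witness at $v$.

\begin{lemma}
\label{lem:layers}
\begin{enumerate}
\item[(a)] The exceptional edges can be oriented with outdegree at most $n$.
\item[(b)] Let $uv$ and $u'v'$ belong to layer $a$, with $u<u'<v'<v$. Then
$uv$ cannot cover both a witness for $L_a$ at $u'$ and a witness for $R_a$
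at $v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every exceptional edge fails at some extension $A\to A'$ on the spine: it
is the outer edge of a copy of $A$, but of no copy of $A'$. Suppose the
extension adds a last vertex. Two edges failing there cannot share their left
end, since the longer edge would extend the copy belonging to the shorter one.
Orient these edges from left to right. Treat the other extensions
symmetrically. The spine has at most $n$ extensions.

(b) The edge $u'v'$ is the outer edge of a copy of $A_a$. With the two
witnesses, this forms a copy of $D_a$, which $uv$ cannot cover.
\qed
\end{proof}

Part (b) makes layer $a$ a queue whenever the blocks are large enough to hold
witnesses for $L_a$ and $R_a$. The next lemma finds parts that have room for
witnesses and still avoid a smaller string. The point is that a vertex with no
nearby witness can be placed with other vertices that fail the same test.

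\begin{lemma}[Splitting]
\label{lem:split}
Let $\Tc$ be a nonempty family of tests of size at most $n/2$, with a separate
member for each nontrivial $L_a$ and $R_a$. Then $V(G)$ can be partitioned into
groups, and each group into parts, with the following properties.
\begin{enumerate}
\item[(a)] Every group is charged to a test. A test of size $p$ is charged for
at most $10n/p$ groups. For each of these groups, there is a nontrivial string
of size at most $3p/2+1$ that occurs in none of its parts after the exceptional
edges are deleted.
\item[(b)] Every group is either \emph{whole} or \emph{divided}. A whole group
has one part. The parts of a divided group lie in pairwise disjoint intervals,
and each of its vertices has a witness for every test in the interval of its
part. Every nonexceptional edge between two parts of a divided group belongs to
a layer.
\end{enumerate}
\end{lemma}
\begin{proof}
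For a vertex $v$ and a test $T$, let $\sigma(v,T)$ be the least
$b\in\{1,\ldots,m\}$ such that some witness for $T$ at $v$ has a $D_b$-free
span. If there is no witness, put $\sigma(v,T)=\infty$. Let
$\sigma(v)=\max_{T\in\Tc}\sigma(v,T)$, and choose a test $T(v)$ attaining the
maximum.

For each $T$, the vertices with $\sigma(v)=\infty$ and $T(v)=T$ form a whole
group, charged to $T$. This group avoids the string of $T$, since a copy would
be a witness at one of its vertices.

We now group the other vertices. For each $b\ge1$, split $V(G)$ from left to
right into maximal $D_b$-free intervals, called \emph{$b$-windows}, and number
them in order. A $b$-window together with the next vertex contains $D_b$.
Consequently, a $D_b$-free interval meets at most two $b$-windows.

For each test $T$, of size $p$, choose \emph{breakpoints} from $0$ to $m$.
The first is $0$. The breakpoint after $a<m$ is the least $b>a$ with
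$|D_b|-|D_a|\ge p/2$, or $m$ if there is no such $b$. There are at most
$2n/p+1$ positive breakpoints, and consecutive breakpoints $a<b$ satisfy
\begin{equation}
 |D_{b-1}|-|D_a|<p/2.
 \label{eq:break}
\end{equation}

Let $\sigma(v)$ be finite and let $T=T(v)$. Take the consecutive breakpoints
of $T$ with $a<\sigma(v)\le b$. Let $W$ be the $b$-window containing $v$, and
let $\rho$ be its number modulo $3$. Give $v$ the first label that applies:
\begin{itemize}
\item $(\mathrm{left},b,\rho)$, if $W$ contains no witness for $L_b$ at $v$;
\item $(\mathrm{right},b,\rho)$, if $W$ contains no witness for $R_b$ at $v$;
\item $(T,b,\rho)$, otherwise.
\end{itemize}
The vertices with a common label form a divided group. Its parts are its
nonempty intersections with the $b$-windows. Charge the three kinds of groups
to $L_b$, $R_b$, and $T$, respectively. A test of size $p\le n/2$ is charged
for at most
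\[
 1+3+3(2n/p+1)\le10n/p
\]
groups.

Assign to a part the interval formed by its window and the neighboring
windows. Within a group these intervals are disjoint, because $\rho$ is fixed.
Each vertex of the group has $\sigma(v)\le b$. For every test, it therefore has
a witness with a $D_b$-free span, and this witness lies in the assigned
interval. An edge between two parts covers a window, so it is exceptional or
belongs to a layer. This proves (b).

Parts of the first two kinds avoid $L_b$ and $R_b$, respectively. It remains to
consider a part with label $(T,b,\rho)$, contained in a window $W$. Let $F$ be
the string of $T$, let $p=|F|$, and let $a$ be the breakpoint of $T$ before
$b$. Obtain $D'$ from $D_{b-1}$ by replacing its spine member $D_a$ with $F$;
if $a=b-1$, then $D'=F$. By~\eqref{eq:break}, the string $[D']$ has size less
than $3p/2+1$.

Suppose the part contains a copy of $[D']$ with no exceptional edge. The
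inserted copy of $F$ is a witness for $T$ at a vertex $v$ of the part. Since
$\sigma(v,T)>a$, its span contains a copy of $D_a$. The inserted copy has no
edge to the rest of $[D']$, and no other vertex of $[D']$ lies in its span.
We may therefore exchange it for the copy of $D_a$. This shows that the outer
edge of $[D']$ covers a copy of $D_{b-1}$. Being nonexceptional, it is the
outer edge of a copy of $A_b$. Its ends have witnesses for $L_b$ and $R_b$ in
$W$, by the choice of label. Together these give a copy of $D_b$ in $W$, which
is impossible. This proves (a).
\qed
\end{proof}

\section{Counting the Colors}
\label{sec:count}
Let $H$ be as in Theorem~\ref{thm:upper}, with $k\ge2$, and let $G$ be
$H$-free. Put
\[
 \beta=5/4,\qquad n_t=\beta^t,
\]
and let $h$ be the least integer with $n_h\ge k$.

We build a rooted tree of \emph{cells}. A cell $X$ is a set of vertices
equipped with a subgraph $G_X$ of $G$ on this set, a \emph{level} $t$, and an
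interval of $V(G)$ containing $X$, called its \emph{range}. The graph $G_X$
avoids a nontrivial string of size at most $n_t$. The root has graph $G$, level
$h$, and range $V(G)$. It avoids a suitable string by Lemma~\ref{lem:string}.

A cell of level at most $13$ is a leaf. Since $n_{13}<19$, its graph can be
colored with $3^{18}$ colors by Lemma~\ref{lem:small}.

For a cell $X$ of level $t\ge14$, choose a spine of its forbidden string. This
defines the exceptional edges and the layers of $G_X$. The \emph{lifetime} of
layer $a$ is
\begin{equation}
 \ell_a=\min\bigl\{\ell\ge1:\ 2\beta^{2\ell}(|D_a|-|D_{a-1}|)>n_t\bigr\}.
 \label{eq:lifetime}
\end{equation}
We have $\ell_a\le\lceil t/2\rceil$. The differences $|D_a|-|D_{a-1}|$ sum to
at most $n_t$, so the number of layers with lifetime $\ell$ is at most
\begin{equation}
 2\beta^{2\ell}\le4^\ell.
 \label{eq:number}
\end{equation}
The tests $L_a$ and $R_a$, when nontrivial, are \emph{active} at $X$ and at all
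descendants of $X$ of level greater than $t-\ell_a$.

Let $\Tc$ consist of the tests active at $X$, including those of its ancestors,
and one additional left test $[\bullet]$. Suppose an active test of size $p$
was created at level $t+j$, where $j\ge0$. Then
\begin{equation}
 p\le\tfrac12\beta^{-j}n_t.
 \label{eq:active}
\end{equation}
For $j=0$ this is~\eqref{eq:spine}. For $j\ge1$, the corresponding lifetime
exceeds $j$, so~\eqref{eq:lifetime} gives $2\beta^{2j}p\le n_{t+j}$.

We may therefore apply Lemma~\ref{lem:split} to $G_X$ with $n=n_t$. The
resulting parts are the children of $X$. The graph of a child is the subgraph
of $G_X$ induced by it, without the exceptional edges. A child in a whole group
inherits the range of $X$. For a child in a divided group, the range is the
smallest interval of $V(G)$ containing its interval from
Lemma~\ref{lem:split}(b). If a group is charged to a test of size $p$, its
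children have the least level $t'$ with $n_{t'}\ge3p/2+1$. Since $n_t\ge20$
and $1\le p\le n_t/2$, this level satisfies
\begin{equation}
 t'\le t-1,\qquad n_{t'}\le4p.
 \label{eq:child}
\end{equation}

\begin{lemma}
\label{lem:palette}
Every cell of level $t$ can be given a palette of $3^{18}\,2^{14t}$ colors so
that the palette of a child is contained in that of its parent. Children in
the same group have equal palettes, and children in different groups have
disjoint palettes.
\end{lemma}
\begin{proof}
Consider a cell of level $t\ge14$, and write $p_T$ for the size of a test $T$.
At most one cell on its path to the root has level $t+j$. The tests created
there have total size at most $\beta^jn_t$. By~\eqref{eq:active},
\[
 \sum_{T\in\Tc}\left(\frac{p_T}{n_t}\right)^3
 \le\frac1{n_t^3}+\sum_{j\ge0}\frac{\beta^{-2j}}4\,\beta^j\le2.
\]
For a group of level $t'$ charged to $T$, \eqref{eq:child} gives
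\[
 2^{14(t'-t)}\le\frac{\beta^4}{2^{14}}\,\beta^{4(t'-t)}
 \le\frac{\beta^4}{2^{14}}\left(\frac{4p_T}{n_t}\right)^4.
\]
Summing over the groups and using Lemma~\ref{lem:split}(a), we obtain
\[
 \sum_{\text{groups}}2^{14(t'-t)}
 \le\frac{2560\,\beta^4}{2^{14}}
 \sum_{T\in\Tc}\left(\frac{p_T}{n_t}\right)^3
 \le\frac{12500}{16384}<1.
\]
The palettes can thus be assigned from the root downward.
\qed
\end{proof}

Color the graph of each leaf properly from its palette. This gives every vertex
of $G$ one color, although adjacent vertices may still agree. Let $G^-$ be
obtained from $G$ by deleting all edges that are exceptional in some cell.

\begin{lemma}
\label{lem:class}
Every color class $U$ satisfies $\chi(G^-[U])\le2^{28h}$.
\end{lemma}
\begin{proof}
Call a cell \emph{relevant} if it contains a vertex of $U$. The relevant
children of a cell belong to one group. Hence two relevant cells have disjoint
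ranges unless one is an ancestor of the other.

The cells containing a vertex $v\in U$ form a path from the root to a leaf. For
$0\le s<h$, let $X_s(v)$ be the first cell on this path of level at most $s$,
or the leaf if there is none. For fixed $s$, none of these cells is a proper
ancestor of another. They therefore divide $U$ into intervals, which form a
partition $\Pc_s$. The partitions become finer as $s$ decreases.

Let $X$ be a relevant cell of level $t\ge14$. Let $Z(X,a)$ consist of the edges
of $G^-[U]$ that belong to layer $a$ of $X$ and join different children of $X$.
Every edge of $G^-[U]$ belongs to such a set. Indeed, its ends cannot share a
leaf, so they lie in different children of some cell. These children belong to
one divided group, and Lemma~\ref{lem:split}(b) applies.

We claim that $Z(X,a)$ is a $(t,\ell_a)$-queue. Assume that it is nonempty, so
that the relevant children of $X$ belong to a divided group. Fix $s$ with
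$t-\ell_a\le s\le t-1$. For $v\in U\cap X$, the cell $X_s(v)$ is a proper
descendant of $X$. In particular, no edge of $Z(X,a)$ lies inside a block of
$\Pc_s$.

All cells on the path from $X$ to the parent of $X_s(v)$ have level greater
than $s$, so the tests of layer $a$ are active at all of them. After the first
step on this path, the range contains witnesses in $G_X$ for $L_a$ and $R_a$ at
$v$. Each later step preserves this property. A whole group keeps the range,
and a divided group supplies new witnesses in a subgraph of $G_X$. Thus the
range of $X_s(v)$ contains both witnesses.

Suppose that $uv,u'v'\in Z(X,a)$ have their ends in four different blocks, with
$u<u'<v'<v$. Then $uv$ covers the ranges of $X_s(u')$ and $X_s(v')$, contrary
to Lemma~\ref{lem:layers}(b). This proves the claim.

Relevant cells of the same level $t$ have disjoint ranges. We can therefore
take one $(t,\ell)$-queue from each of them and unite these into a single
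$(t,\ell)$-queue. By~\eqref{eq:number}, at most $4^\ell$ such unions are needed
for each pair $(t,\ell)$. Now apply Lemma~\ref{lem:queues}.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:upper}]
Lemmas~\ref{lem:palette} and~\ref{lem:class} give
$\chi(G^-)\le3^{18}\,2^{42h}$. A vertex belongs to at most one cell of each
level. By Lemma~\ref{lem:layers}(a), the deleted edges can be oriented with
outdegree at most $\sum_{t\le h}n_t\le5n_h$. They form a graph of chromatic
number at most $10n_h+1$. Taking the product of the two colorings gives
\[
 \chi(G)\le(10n_h+1)\,3^{18}\,2^{42h}.
\]
Since $n_h<\beta k$ and $42/\log_2\beta<131$, this is $O(k^{132})$.
\qed
\end{proof}

\section{Matchings That Need More Colors}
\label{sec:lower}
Let $M_0$ be a single edge. Form $M_{h+1}$ by placing two disjoint copies of
$M_h$ one after the other and adding an edge, with two new ends, that covers
both. Then $M_h$ is a non-crossing matching on $2^{h+2}-2$ vertices. The graphs
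that avoid it will be lexicographic products of the circular cliques of
Vince~\cite{vince}.

\begin{proof}[Theorem~\ref{thm:lower}]
Let $G_0$ be a single vertex. Given $G_h$, put $d=2^{h+1}$ and place $3d-1$
copies of $G_h$ one after another. Call them blocks, and number them from $0$
to $3d-2$. Obtain $G_{h+1}$ by joining blocks $i<j$ completely whenever
\[
 d\le j-i\le2d-1.
\]

We show by induction that $G_h$ is $M_h$-free. This is clear for $h=0$. A copy
of $M_h$ in $G_{h+1}$ cannot lie inside a block, so its first and last vertices
lie in different blocks. These vertices are adjacent, and hence their block
numbers differ by at least $d$. An edge covering two successive copies of $M_h$
would join blocks whose numbers differ by at least $2d$. There is no such edge,
so $G_{h+1}$ is $M_{h+1}$-free.

An independent set of $G_{h+1}$ meets at most $d$ blocks, by Katona's circle
argument~\cite{katona}. Two blocks are joined exactly when their numbers have
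circular distance at least $d$ modulo $3d-1$. After a rotation, assume that the
set meets block $0$. The other blocks it meets have numbers among
$\pm1,\ldots,\pm(d-1)$, and it meets at most one block from each pair
$\{i-d,i\}$ with $1\le i<d$. Therefore $\alpha(G_{h+1})\le d\,\alpha(G_h)$,
where $\alpha$ denotes the independence number. It follows that
\[
 \chi(G_h)\ge\frac{|V(G_h)|}{\alpha(G_h)}
 \ge\prod_{j=1}^h\bigl(3-2^{-j}\bigr)
 \ge3^h\Bigl(1-\frac13\sum_{j=1}^h2^{-j}\Bigr)\ge\frac23\cdot3^h.
\]

For the upper bound, split an $M_{h+1}$-free graph from left to right into
minimal intervals containing $M_h$ and an $M_h$-free remainder. Each interval
can be colored with $f(M_h)+1$ colors. No edge covers two whole intervals, so
three palettes used cyclically give a proper coloring. Hence
$f(M_{h+1})\le3f(M_h)+3$. As $f(M_0)=1$, we obtain
$f(M_h)\le\frac52\cdot3^h-\frac32$.
\qed
\end{proof}

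Both theorems have consequences for ordered Ramsey numbers. Let $R_<(H,K_t)$ be
the least $N$ such that every ordered graph on $N$ vertices contains $H$ or an
independent set of size $t$. Theorem~\ref{thm:upper} gives
$R_<(H,K_t)=O(k^{132}t)$ for every non-crossing forest on $k$ vertices without
bonnets. The graphs $G_h$ show that no bound of the form $O(k^ct)$ with
$c<\log_23$ holds uniformly in $k$ and $t$, even for non-crossing matchings.

The best exponent in Theorem~\ref{thm:upper} lies between $\log_23$ and $132$.
We do not know whether it equals $\log_23$.

\end{document}
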